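\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=160mm,textheight=225mm]{geometry}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frN}{\mathfrak{N}}
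\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\rc}[2]{\langle\!\langle #1|#2\rangle\!\rangle}

\title{Coactions and Fell bundles beyond \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Timmermann showed that fine coactions of the reduced
  $C^*$-algebra of an \'etale groupoid come from Fell bundles. For an
  arbitrary second countable, locally compact Hausdorff groupoid with
  Haar system, we characterize the fine coactions that come from Fell
  bundles by the norm convergence of explicit sequences in the crossed
  product, and classify all such bundles by certain right ideals. A
  bundle exists for every coaction if and only if the groupoid is
  \'etale. It is unique for every coaction if and only if the masses
  that the Haar system assigns to the units are locally bounded away
  from zero.
\end{abstract}

\section{Introduction and preliminaries}

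Fell bundles serve as spectral decompositions of coactions in several
settings, among them discrete groups \cite{baaj,quigg}, locally
compact abelian groups \cite{exel,buss-meyer}, and \'etale groupoids
\cite{timmermann}. The present article treats a general locally
compact groupoid $G$, using the coactions of Hopf $C^*$-bimodules
introduced by Timmermann \cite{timmermann}. He equips the reduced
$C^*$-algebra of every admissible Fell bundle on $G$ with a coaction
of $C^*_r(G)$. Conversely, he recovers a unique Fell bundle from every
fine coaction, provided that $G$ is \'etale. We remove this hypothesis
and determine exactly when each of the two conclusions, existence and
uniqueness, survives.

In the first part, we fix a fine coaction $(C,\delta)$ and study its
\emph{models}, that is, Fell bundles $\cF$ with an equivariant
isomorphism $C^*_r(\cF)\to C$. Let $(e_n)_n$ be a sequence in $C_c(G)$
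that approximates the Dirac distribution along the unit space. We
prove that a model exists if and only if the limits
\[
  \lim_{n\to\infty}\ \delta(c)^*(1\otimes e_n)\delta(c')
\]
exist in norm for all $c,c'$ in some dense subspace of $C$. If $C$ is
$\sigma$-unital, it suffices to find one strictly positive element
$c=c'$ for which the limit exists (Theorem \ref{theorem:criterion}).
Moreover, the models correspond bijectively to certain dense right
ideals of $C$, and homomorphisms of Fell bundles correspond to
equivariant $*$-homomorphisms that respect these ideals (Theorem
\ref{theorem:classification}).

In the second part, we let the coaction vary. Every fine coaction has
a model if and only if $G$ is \'etale (Theorem
\ref{theorem:existence}). Every fine coaction has at most one model if
and only if the function $u\mapsto\lambda^u(\{u\})$ is bounded away
from zero on compact sets of units, where $\lambda$ is the Haar system
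(Theorem \ref{theorem:uniqueness}). This condition is strictly weaker
than being \'etale. Whenever it fails, the right ideal in the
classification is a genuine additional datum.

For abelian groups, dual actions on Fell bundle algebras were
characterized by Exel \cite{exel} in terms of relative continuity.
Building on \cite{meyer}, Buss and Meyer \cite{buss-meyer} classified
the bundles and gave examples of non-existence and non-uniqueness.
Buss developed these ideas for coactions of non-abelian groups and of
quantum groups \cite{buss:thesis,buss:integrable}. Our relative
continuity is an analogue of theirs, our closedness condition plays
the role of the $s$-completeness of Buss, and when $G$ is a group, our
classification should be regarded as a variant of their results. Their
methods use Haar weights and realize the fibers of the bundle as
multipliers of $C$. For a groupoid, the fibers need not consist of
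multipliers. We build them instead from a Hilbert module over the
crossed product, reversing the passage from a Fell bundle to an
algebra of kernels found in \cite{abadie,kumjian,iksw}.

Our morphisms are plain equivariant $*$-homomorphisms. Those in the
adjunction of \cite[Theorem 9.15]{timmermann} take values in
multiplier algebras and must respect the underlying Hilbert spaces; we
make no claim about that category.

The sections are arranged as follows. Section \ref{section:coactions}
recalls coactions and describes the dual action on the crossed
product, and Section \ref{section:rc} introduces relative continuity.
Sections \ref{section:forward} and \ref{section:backward} pass from
Fell bundles to relatively continuous sets and back. Section
\ref{section:classification} contains the classification, and Section
\ref{section:sharp} the results on existence and uniqueness.

\paragraph{Preliminaries}
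The closed linear span of a set $Y$ is written $[Y]$, and $Y$ is
\emph{total} if $[Y]$ is the whole space. Hilbert $C^*$-modules are
right modules \cite{lance}.

Throughout, $G$ is a second countable, locally compact Hausdorff
groupoid with unit space $X$ and a left Haar system $(\lambda^u)_u$,
where $\lambda^u$ has support $G^u=r^{-1}(u)$. The maps $r$ and $s$
are then open \cite{renault}. Let $\lambda_u$ be the image of
$\lambda^u$ on $G_u=s^{-1}(u)$ under inversion. For $f,g\in C_c(G)$
and $x\in G$, put
\begin{gather*}
  (f*g)(y)=\int f(yz^{-1})g(z)\intd\lambda_{s(y)}(z),\qquad
  \check f(y)=f(y^{-1}),\\
  |f|_p=\sup_{u\in X}\|f\|_{L^p(G_u,\lambda_u)},\qquad
  f^x(y)=f(yx)\quad(y\in G_{r(x)}).
\end{gather*}
Let $\cA$ be the linear span of the functions
$h_{\xi,\eta}=\bar\xi*\check\eta$, where $\xi,\eta\in C_c(G)$. Then
\begin{equation}\label{eq:h}
  h_{\xi,\eta}(yz^{-1})=\int\overline{\xi(yx)}\eta(zx)\intd\lambda^u(x)
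  \qquad(y,z\in G_u).
\end{equation}

Banach bundles are upper semicontinuous. A sequence of compactly
supported continuous sections converges \emph{inductively} if it
converges uniformly with supports in a fixed compact set, and density
of spaces of such sections refers to this convergence. A subspace of
sections is dense if it is stable under multiplication by compactly
supported continuous functions and its values are dense in each fiber
\cite[Lemma 7.2]{timmermann}.

Fell bundles are as in \cite[Definition 7.1]{timmermann} and need not
be saturated. Given a Fell bundle $\cF$ on $G$ with restriction
$\cF^0$ to $X$, let $\Gamma^2(\cF)$ be the completion of
$\Gamma_c(\cF)$ for the $\Gamma_0(\cF^0)$-valued inner product
$\langle a|b\rangle(u)=\int a(y)^*b(y)\intd\lambda_u(y)$. The
convolution algebra $\Gamma_c(\cF)$ acts faithfully on this module,
and its closure is $C^*_r(\cF)$. Inductive convergence implies
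convergence in $C^*_r(\cF)$. A \emph{homomorphism} $T\colon\cF\to\cF'$
is a continuous, fiberwise linear map over $G$ that preserves products
and involutions, and we write $T_*a=T\circ a$.

A \emph{Dirac sequence} is a sequence of functions
$e_n=\check e_n\geq0$ in $C_c(G)$ with $|e_n|_1\leq1$ such that for
each compact $Y\subseteq X$, we have $\lambda_u(e_n)\to1$ uniformly on
$Y$, and every neighbourhood of $Y$ in $G$ contains
$\supp e_n\cap r^{-1}(Y)$ for large $n$. The following construction
goes back to \cite{mrw}.

\begin{lemma}
  A Dirac sequence exists.
\end{lemma}
\begin{proof}
  Fix a metric on $G$ and compact sets $Y_n\subseteq X$ that
  eventually contain every compact subset of $X$. Cover $Y_n$ by
  finitely many open sets $U_i\subseteq G$ such that each
  $z\in U_iU_i^{-1}$ is within $1/n$ of $r(z)$. Choose
  $0\leq g_i\in C_c(U_i)$ with $\sum_i\lambda^u(g_i)\leq1$ for all $u$
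  and equality on $Y_n$. Let $p_i(y)=\lambda_{s(y)}(g_i)$,
  $k_i=g_i(p_i+\epsilon)^{-1/2}$ and $e_n=\sum_ik_i*\check k_i$. Then
  $\lambda_u(e_n)=\sum_i\lambda^u(g_ip_i/(p_i+\epsilon))\leq1$. By
  Dini's theorem, this exceeds $1-1/n$ on $Y_n$ for small
  $\epsilon>0$.
\end{proof}

We fix a Dirac sequence $(e_n)_n$. For each $f\in C_c(G)$, both
$e_n*f$ and $f*e_n$ converge inductively to $f$. In particular, $\cA$
is dense in $C_c(G)$.

\section{Coactions of $C^*_r(G)$ and the dual action}
\label{section:coactions}

\paragraph{Fine coactions}
We recall what we need from \cite[\S\S2,4,5]{timmermann}. Fix a
quasi-invariant measure $\mu$ on $X$ with full support and let
$H=L^2(G,\mu\circ\lambda)$. The completions of $C_c(G)$ to Hilbert
$C_0(X)$-modules with fibers $L^2(G^u,\lambda^u)$ and
$L^2(G_u,\lambda_u)$ are denoted by $\beta$ and $\hbeta$. Both are
realized inside $\cL(L^2(X,\mu),H)$. The algebra
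$A=C^*_r(G)\subseteq\cL(H)$ is generated by operators $L(g)$,
$g\in C_c(G)$, which act on $\hbeta$ by left convolution. Its
comultiplication $\Delta(a)=V(a\otimes1)V^*$ is implemented by a
unitary $V$, so it extends normally to $A''$.

A coaction consists of a full Hilbert $C_0(X)$-module $\gamma$, a
$C^*$-algebra $C$ on the Hilbert space
$K=\gamma\otimes_{C_0(X)}L^2(X,\mu)$, and a $*$-homomorphism $\delta$
from $C$ to the operators on the relative tensor product
$K\otimes_{\mathfrak b}H$, subject to the axioms in \cite[Definition
2.3]{timmermann}. Let $\rho$ be the representation of $C_0(X)$ on $K$.
Each $\omega\in\gamma$ and $\xi\in\beta$ defines a creation operator
$|\omega\rangle_1\colon H\to K\otimes_{\mathfrak b}H$ and
$|\xi\rangle_2\colon K\to K\otimes_{\mathfrak b}H$, respectively. We
write $M(f)=1\otimes f$ for $f\in C_b(G)$ and define the \emph{slice
maps}
\[
  S_{\xi,\eta}\colon C\to C,\qquad
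  c\mapsto\langle\xi|_2\delta(c)|\eta\rangle_2
  \qquad(\xi,\eta\in C_c(G)\subseteq\beta).
\]
From now on, all coactions are \emph{fine}. We only use the following
properties.
\begin{itemize}
\item[(C1)] $\delta$ is injective, $[\rho(C_0(X))C]=C$, and
  $\delta(\rho(\varphi)c)=M(\varphi\circ r)\delta(c)$.
\item[(C2)] $[\delta(C)|\beta\rangle_2]=[|\beta\rangle_2C]$.
\item[(C3)] $\delta(C)|\gamma\rangle_1A\subseteq[|\gamma\rangle_1A]$.
\item[(C4)]
  $\langle\omega|_1\delta(S_{\xi,\eta}(c))|\omega'\rangle_1=
  \langle\xi|_2\Delta\big(\langle\omega|_1\delta(c)|\omega'\rangle_1\big)
  |\eta\rangle_2$ for all $\omega,\omega'\in\gamma$.
\item[(C5)] The crossed product $D:=[\delta(C)M(C_0(G))]$ is a
  $C^*$-algebra.
\end{itemize}
Here (C1)--(C3) are contained in the definitions, (C4) is
coassociativity sliced on the outer legs, and (C5) is
\cite[Proposition 4.1]{timmermann}. By (C1) and (C2), the elements
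$S_{\xi,\eta}(c)$ form a total subset of $C$.

\paragraph{Models}
\begin{definition}
  A $*$-homomorphism $\pi\colon C\to C'$ between the algebras of two
  coactions is \emph{equivariant} if it commutes with all slice maps.
  A \emph{model} of $(C,\delta)$ is a Fell bundle $\cF$ on $G$ with a
  $*$-isomorphism $\iota\colon C^*_r(\cF)\to C$ such that
  \[
    S_{\xi,\eta}(\iota(a))=\iota(ah_{\xi,\eta})\qquad
    \text{for all }a\in\Gamma_c(\cF),\ \xi,\eta\in C_c(G),
  \]
  where $ah_{\xi,\eta}$ is the pointwise product. Models $(\cF,\iota)$
  and $(\cF',\iota')$ are \emph{isomorphic} if $\iota'\circ T_*=\iota$
  on $\Gamma_c(\cF)$ for some isomorphism $T\colon\cF\to\cF'$.
\end{definition}

By \cite[Theorem 8.9, Lemma 8.12]{timmermann}, every admissible Fell
bundle, that is, every continuous one with nonzero unit fibers, is a
model of a fine coaction. For the trivial line bundle, the formula for
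the slices reads
\begin{equation}\label{eq:delta-slice}
  \langle\xi|_2\Delta(L(g))|\eta\rangle_2=L(gh_{\xi,\eta}).
\end{equation}
Replacing $\xi$ by $(\bar\varphi\circ r)\xi$ in the definition of a
model and using the density of $\cA$, we obtain
\begin{equation}\label{eq:rho}
  \iota((\varphi\circ r)a)=\rho(\varphi)\iota(a)\qquad
  (\varphi\in C_0(X),\ a\in\Gamma_c(\cF)).
\end{equation}

\begin{lemma}\label{lemma:pihat}
  An equivariant $*$-homomorphism $\pi\colon C\to C'$ induces a
  $*$-homomorphism $\hat\pi\colon D\to D'$ such that
  $\hat\pi(\delta(c)M(f))=\delta'(\pi(c))M(f)$.
\end{lemma}
\begin{proof}
  Kasparov's stabilization theorem provides $\xi_i\in\beta$ with
  $\sum_i|\xi_i\rangle\langle\xi_i|=1$ strictly. To $d\in D$ associate
  the matrix with entries $\langle\xi_i|_2d|\xi_j\rangle_2\in C$. The
  norm of $d$ is the supremum of the norms of the finite corners of
  this matrix. Adjoints and products in $D$ become adjoints and
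  products of matrices, where the sums converge in norm because
  $D|\beta\rangle_2\subseteq[|\beta\rangle_2C]$. The proposed map
  applies $\pi$ to each entry, and the claim follows.
\end{proof}

\paragraph{The dual action}
The operators $\delta(c)$ and $M(f)$ are multipliers of $D$, and we
use the same symbols for the multipliers that they induce on quotients
of $D$.

\begin{proposition}\label{proposition:dual}
  \begin{enumerate}
  \item $D$ is a $C_0(X)$-algebra via $\varphi\mapsto M(\varphi\circ
    s)$. On the fiber $D_u$, the multiplier $M(f)$ depends only on
    $f|_{G_u}$.
  \item There is a continuous action of $G$ by isomorphisms
    $\alpha_x\colon D_{s(x)}\to D_{r(x)}$ such that
    $\alpha_x(\delta(c))=\delta(c)$ and $\alpha_x(M(f))=M(f^x)$.
  \item For all $c\in C$, $f,\xi,\eta\in C_c(G)$ and $u\in X$, we have
    in $D_u$
    \begin{equation}\label{eq:slice}
      M(f)\delta(S_{\xi,\eta}(c))=
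      \int M(f\bar\xi^{\,x})\,\delta(c)\,M(\eta^x)\intd\lambda^u(x).
    \end{equation}
  \end{enumerate}
\end{proposition}
\begin{proof}
  i) Since $[A\hbeta]=\hbeta$, property (C3) shows that $D$ acts
  faithfully by adjointable operators on the Hilbert $C_0(X)$-module
  $\cE=[|\gamma\rangle_1\hbeta]$. On it, $M(\varphi\circ s)$ is the
  module action of $\varphi$. This implies i).

  ii) The fibers of $\cE$ are
  $\cE_u=\gamma\otimes_{r^*}L^2(G_u,\lambda_u)$. For $d\in D$, denote
  by $d_u$ the induced operator on $\cE_u$ and by $d(u)$ the image in
  $D_u$. These may have different norms, but
  \begin{equation}\label{eq:fibernorm}
    \|d(u)\|=\inf_U\,\sup_{v\in U}\|d_v\|,
  \end{equation}
  where $U$ runs through the neighbourhoods of $u$. The translation
  $\zeta\mapsto\zeta^x$ induces a unitary
  $R_x\colon\cE_{s(x)}\to\cE_{r(x)}$. The maps
  $|\omega\rangle_1a\colon\hbeta\to\cE$, where $\omega\in\gamma$ and
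  $a\in A$, intertwine the translations fiberwise, and their ranges
  are total. By (C3), the maps $\delta(c)|\omega\rangle_1a$ intertwine
  them as well. Hence $R_x\delta(c)_{s(x)}R_x^*=\delta(c)_{r(x)}$.

  Fix $x\in G$ and consider all pairs $(d,d')\in D\oplus D$ such that
  $\|R_yd_{s(y)}R_y^*-d'_{r(y)}\|$ vanishes at $y=x$ and tends to $0$
  as $y\to x$. They form a closed $*$-subalgebra, which contains
  $(\delta(c)M(f),\delta(c)M(f'))$ whenever $f,f'\in C_c(G)$ and
  $f'=f^x$ on $G_{r(x)}$. Since $r$ and $s$ are open,
  \eqref{eq:fibernorm} gives $\|d(s(x))\|=\|d'(r(x))\|$ for each such
  pair. Thus $d(s(x))\mapsto d'(r(x))$ is a well-defined isomorphism
  $\alpha_x$. The action identity and continuity hold on the
  generators $\delta(c)M(f)$, and therefore everywhere.

  iii) The integrand is a continuous, compactly supported section of
  $r^*D$, so the integrals define an element of $D$. It therefore
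  suffices to check \eqref{eq:slice} on each $\cE_u$. By (C3), the
  operator $b=\langle\omega|_1\delta(c)|\omega'\rangle_1$ is a
  multiplier of $A$. By (C4), so is
  $b'=\langle\xi|_2\Delta(b)|\eta\rangle_2$, and we have to show that
  \begin{equation}\label{eq:slice-b}
    \langle\zeta|b'_u\zeta'\rangle
    =\int\langle\xi^x\zeta|b_u\,\eta^x\zeta'\rangle\intd\lambda^u(x)
    \qquad(\zeta,\zeta'\in C_c(G)),
  \end{equation}
  with inner products taken in $L^2(G_u,\lambda_u)$. If $b$ is
  replaced by $L(g)$, this follows from \eqref{eq:h} and
  \eqref{eq:delta-slice}. Approximate $b$ strictly by a bounded
  sequence $L(g_n)$. As functions of $u$, the left hand sides converge
  weak-$*$ in $L^\infty(X,\mu)$ because $\Delta$ is normal, and the
  right hand sides converge boundedly and pointwise. So
  \eqref{eq:slice-b} holds almost everywhere. Both sides are
  continuous in $u$ and $\mu$ has full support, so it holds
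  everywhere.
\end{proof}

\section{Relative continuity and spectral ideals}
\label{section:rc}

For $d\in D$ and $f\in C_c(G)$, define $d\star f\in D$ by
\[
  (d\star f)(u)=\int f(z)\,\alpha_z^{-1}\big(d(r(z))\big)\intd\lambda_u(z).
\]
Then $\|d\star f\|\leq\|d\|\,|f|_1$, the map $d\mapsto d\star f$ is a
$\delta(C)$-bimodule map, and
\[
  (\delta(c)M(g)\delta(c'))\star f=\delta(c)M(g*f)\delta(c').
\]
In particular, $d\star e_n\to d$ on a total set, and hence for all
$d\in D$.

\begin{definition}
  A subset $\cS\subseteq C$ is \emph{relatively continuous} if for all
  $c,c'\in\cS$, the limit
  \[
    \rc{c}{c'}:=\lim_{n\to\infty}\delta(c)^*M(e_n)\delta(c')\in D
  \]
  exists in norm. We then write $\|c\|_2=\|\rc cc\|^{1/2}$.
\end{definition}

The linear span of such a set is relatively continuous again, and
$\|\cdot\|_2$ is a seminorm on it. The next lemma shows that the
choice of the Dirac sequence is irrelevant.

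\begin{lemma}\label{lemma:density}
  The limit $\rc c{c'}$ exists and equals $d$ if and only if
  \begin{equation}\label{eq:density}
    \delta(c)^*M(f)\delta(c')=d\star f\qquad\text{for all }f\in C_c(G).
  \end{equation}
\end{lemma}
\begin{proof}
  If \eqref{eq:density} holds, take $f=e_n$. If the limit is $d$, then
  $d\star f$ is the limit of $\delta(c)^*M(e_n*f)\delta(c')$.
\end{proof}

\begin{definition}
  A \emph{spectral ideal} of $(C,\delta)$ is a dense, relatively
  continuous right ideal $\frN\subseteq C$ that is stable under all
  slice maps and \emph{closed} in the following sense. If $c\in C$ and
  $(c_n)_n$ is a $\|\cdot\|_2$-Cauchy sequence in $\frN$ such that
  $M(f)\delta(c_n)\to M(f)\delta(c)$ in norm for all $f\in C_c(G)$,
  then $c\in\frN$.
\end{definition}

We shall also use the quantity
\[
  N(c)=\sup\big\{\|M(f)\delta(c)M(g)\| : f,g\in C_c(G),\
  |f|_2,|g|_2\leq1\big\}\in[0,\infty].
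\]

\begin{lemma}\label{lemma:estimates}
  Let $\cS\subseteq C$ be a relatively continuous subspace, let
  $c,c'\in\cS$, and let $\pi\colon C\to C'$ be an equivariant
  $*$-homomorphism.
  \begin{enumerate}
  \item $\|M(f)\delta(c)\|\leq|f|_2\|c\|_2$ and
    $N(cc'^*)\leq\|c\|_2\|c'\|_2$. Each slice map is bounded from $N$
    to the norm of $C$.
  \item $N\circ\pi\leq N$, the space $\pi(\cS)$ is relatively
    continuous, and $\|\pi(c)\|_2\leq\|c\|_2$.
  \item If $\pi$ maps a $\|\cdot\|_2$-dense subspace of $\cS$ into a
    spectral ideal $\frN'$, then $\pi(\cS)\subseteq\frN'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  i) Apply \eqref{eq:density} to $|f|^2$. For the last claim, note
  that $S_{\xi,\eta}(b)=\langle\xi|_2M(f)\delta(b)M(f)|\eta\rangle_2$
  if $f=1$ on the supports of $\xi$ and $\eta$.

  ii) Apply $\hat\pi$ from Lemma \ref{lemma:pihat}.

  iii) If $\|c_n-c\|_2\to0$ and $\pi(c_n)\in\frN'$, then i) and ii)
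  show that the closedness of $\frN'$ applies to $\pi(c_n)$ and
  $\pi(c)$.
\end{proof}

\section{From Fell bundles on $G$ to relatively continuous sets}
\label{section:forward}

Let $(\cF,\iota)$ be a model of $(C,\delta)$. We show that its
sections form a relatively continuous set, and that their pointwise
norms can be read off from the coaction.

\begin{proposition}\label{proposition:forward}
  The space $\iota(\Gamma_c(\cF))$ is relatively continuous. For all
  $a\in\Gamma_c(\cF)$ and $x\in G$,
  \begin{enumerate}
  \item $\|\iota(a)\|_2^2\leq\sup_u\int\|a(y)\|^2\intd\lambda^u(y)$;
  \item $\|a\|_\infty=N(\iota(a))$;
  \item $\|a(x)\|=\inf\{N(\iota(ah)) : h\in\cA,\ h(x)=1\}$.
  \end{enumerate}
\end{proposition}

For the proof, we represent $D$ by integral operators; compare
\cite[Proposition 8.13]{timmermann}. Let
$G^{[2]}=\{(y,z)\in G\times G : s(y)=s(z)\}$. A \emph{kernel} is a
continuous, compactly supported map $k$ on $G^{[2]}$ with
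$k(y,z)\in\cF_{yz^{-1}}$. Put
\[
  \|k\|_{HS}^2=\sup_u\iint\|k(y,z)\|^2\intd\lambda_u(y)\intd\lambda_u(z).
\]
Let $\cZ$ be the Hilbert $\Gamma_0(\cF^0)$-module obtained by
completing the continuous, compactly supported maps $e$ on the set of
composable pairs, with $e(y,w)\in\cF_{yw}$, for the inner product
\[
  \langle e|e'\rangle(v)=\iint e(y,w)^*e'(y,w)
  \intd\lambda_{r(w)}(y)\intd\lambda_v(w).
\]

\begin{lemma}\label{lemma:kernels}
  \begin{enumerate}
  \item $D$ acts faithfully and nondegenerately on $\cZ$ in such a way
    that $(M(f)e)(y,w)=f(y)e(y,w)$ and
    \[
      (\delta(\iota(a))e)(y,w)=\int a(yz^{-1})e(z,w)\intd\lambda_{s(y)}(z).
    \]
  \item For each kernel $k$, there is $\Op(k)\in D$ acting by
    $(\Op(k)e)(y,w)=\int k(y,z)e(z,w)\intd\lambda_{s(y)}(z)$, and
    $\|\Op(k)\|\leq\|k\|_{HS}$.
  \item For all $b,b'\in\Gamma_c(\cF)$ and $u\in X$,
    \[
      \Big\|\iint b(y)^*k(y,z)b'(z)\intd\lambda_u(y)\intd\lambda_u(z)\Big\|
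      \leq\|\Op(k)\|\,\|\langle b|b\rangle(u)\|^{1/2}
      \|\langle b'|b'\rangle(u)\|^{1/2}.
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  i) By (C2), $D$ acts nondegenerately on the Hilbert $C$-module
  $E=[|\beta\rangle_2C]$. The action is faithful because $dE=0$
  implies $d\delta(C)=0$ and hence $dD=0$. Since $C$ acts faithfully
  on $\Gamma^2(\cF)$ through $\iota^{-1}$, the algebra $D$ acts
  faithfully on $E\otimes_C\Gamma^2(\cF)$. By \eqref{eq:rho}, this
  module is $\beta\otimes_{C_0(X)}\Gamma^2(\cF)$. Invariance of the
  Haar system identifies it with $\cZ$, where $\xi\otimes b$
  corresponds to $(y,w)\mapsto\xi(y)b(yw)$. The formula for $M(f)$ is
  clear. The matrix coefficient of $\delta(\iota(a))$ between
  $\xi\otimes b$ and $\eta\otimes b'$ is
  $\langle b|(ah_{\xi,\eta})*b'\rangle$. Substituting $y\mapsto yw$
  and $z\mapsto zw$ and using \eqref{eq:h}, we obtain the same
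  coefficient for the stated integral operator.

  ii) For each state $\psi$ of $\cF_{s(w)}$, the number
  $|\psi(e(y,w)^*k(y,z)e'(z,w))|$ is at most
  \[
    \|k(y,z)\|\ \psi\big(e(y,w)^*e(y,w)\big)^{1/2}\,
    \psi\big(e'(z,w)^*e'(z,w)\big)^{1/2}.
  \]
  By the Cauchy--Schwarz inequality, the integral operator has norm at
  most $\|k\|_{HS}$. The kernels $a(yz^{-1})f(z)$ span a dense
  subspace and give the operators $\delta(\iota(a))M(f)$. So every
  kernel gives an element of $D$.

  iii) Let $\varphi\in C_c(G)$ be real with $\lambda_u(\varphi^2)=1$,
  and put $e(y,w)=\varphi(w)b(yw)$ and $e'(y,w)=\varphi(w)b'(yw)$.
  Then $\langle e|e\rangle(u)=\langle b|b\rangle(u)$, and likewise for
  $e'$. As the support of $\varphi$ shrinks to $u$, the element
  $\langle e|\Op(k)e'\rangle(u)$ converges to the double integral in
  iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:forward}]
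  Let $a,b\in\Gamma_c(\cF)$. Then
  $\delta(\iota(a))^*M(e_n)\delta(\iota(b))=\Op(k_n)$, where
  \[
    k_n(y,z)=\int a(wy^{-1})^*e_n(w)b(wz^{-1})\intd\lambda_{s(y)}(w).
  \]
  Only those $w$ with $r(w)\in r(\supp a)$ contribute, so $k_n$
  converges inductively to $k(y,z)=a(y^{-1})^*b(z^{-1})$. Therefore
  $\rc{\iota(a)}{\iota(b)}=\Op(k)$, and i) follows.

  The operator $M(f)\delta(\iota(a))M(g)$ has the kernel
  $f(y)a(yz^{-1})g(z)$, whence $N(\iota(a))\leq\|a\|_\infty$.
  Conversely, let $u=s(x)$. Take $f,g\geq0$ supported near $x$ and
  $u$, respectively, with $|f|_2=|g|_2=1$ and
  $\lambda_u(f^2)=\lambda_u(g^2)=1$. Let $b,b'\in\Gamma_c(\cF)$ have
  supremum norm at most $1$. Apply Lemma \ref{lemma:kernels} iii) to
  $fb$ and $gb'$, and shrink the supports of $f$ and $g$. This gives
  $\|b(x)^*a(x)b'(u)\|\leq N(\iota(a))$. The supremum of the left hand
  side over $b,b'$ is $\|a(x)\|$, which proves ii). Finally, iii)
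  follows from ii), upper semicontinuity of the norm, and density of
  $\cA$.
\end{proof}

\section{From relatively continuous sets to Fell bundles on $G$}
\label{section:backward}

\begin{theorem}\label{theorem:backward}
  Let $\cS\subseteq C$ be total and relatively continuous.
  \begin{enumerate}
  \item There is a smallest spectral ideal $\frN$ containing $\cS$. If
    $\cS$ is a subalgebra that is stable under all slice maps, then it
    is $\|\cdot\|_2$-dense in $\frN$.
  \item There is a model $(\cF,\iota)$ such that
    $\iota(\Gamma_c(\cF))$ is a $\|\cdot\|_2$-dense subspace of
    $\frN$.
  \end{enumerate}
\end{theorem}

The proof occupies this section. Both $\frN$ and $\cF$ are obtained
from one Hilbert $D$-module.

\paragraph{The spectral ideal}
Each matrix $(\rc{c_i}{c_j})_{i,j}$ with $c_i\in\cS$ is a limit of
positive matrices. Hence there are a Hilbert $D$-module $\cX$ and a
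map $\kappa\colon\cS\to\cX$ such that
\[
  \langle\kappa(c)|\kappa(c')\rangle=\rc c{c'},\qquad
  \cX=[\kappa(\cS)D].
\]
We view $\cX$ as the section space of its bundle of Hilbert
$D_u$-modules $\cX_u$. Let $\cY$ be the completion of
$\Gamma_c(r^*\cX)$ to a Hilbert $D$-module, where
\[
  \langle\zeta|\zeta'\rangle(u)=\int\alpha_z^{-1}
  \big(\langle\zeta(z)|\zeta'(z)\rangle\big)\intd\lambda_u(z),\qquad
  (\zeta d)(z)=\zeta(z)\alpha_z\big(d(s(z))\big).
\]
The integrands are continuous $D_u$-valued functions, so
$\Gamma_c(r^*\cX)$ embeds into $\cY$. For $f\in C_c(G)$ and
$\omega\in\cX$, let $f\cdot\omega$ be the section
$z\mapsto f(z)\omega(r(z))$. Then
\begin{equation}\label{eq:Y}
  \langle f\cdot\omega|f'\cdot\omega'\rangle
  =\langle\omega|\omega'\rangle\star(\bar ff').
\end{equation}

\begin{lemma}\label{lemma:W}
  There is a unitary $W\colon D\to\cY$ of Hilbert $D$-modules such
  that $W(M(f)\delta(c))=f\cdot\kappa(c)$ for all $f\in C_c(G)$ and
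  $c\in\cS$.
\end{lemma}
\begin{proof}
  The elements $M(f)\delta(c)$ are total in $D$. By \eqref{eq:density}
  and \eqref{eq:Y}, the formula preserves inner products. It therefore
  extends to an isometry, which is automatically $D$-linear. The range
  contains the sections $(f\cdot\kappa(c))d$, and these span a dense
  subspace of $\Gamma_c(r^*\cX)$.
\end{proof}

Through $W$, multipliers of $D$ act on $\cY$, and $M(f)$ acts by
pointwise multiplication. Let $\frN$ be the set of all $c\in C$ for
which there is $\kappa(c)\in\cX$ with
\[
  W(M(f)\delta(c))=f\cdot\kappa(c)\qquad\text{for all }f\in C_c(G).
\]
The element $\kappa(c)$ is unique, $\kappa$ is linear, and
$\cS\subseteq\frN$.

\begin{lemma}\label{lemma:N}
  $\frN$ is a spectral ideal. For all $c,c'\in\frN$, $b\in C$ and
  $\xi,\eta\in C_c(G)$,
  \[
    \rc c{c'}=\langle\kappa(c)|\kappa(c')\rangle,\qquad
    \kappa(cb)=\kappa(c)\delta(b),\qquad
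    \kappa(S_{\xi,\eta}(c))=\kappa(c)M(\check h_{\xi,\eta}).
  \]
\end{lemma}
\begin{proof}
  The first formula follows from \eqref{eq:Y} and Lemma
  \ref{lemma:density}. The second one, and $cb\in\frN$, follow because
  $\delta(b)$ is $\alpha$-invariant. For the third one, apply $W$ to
  \eqref{eq:slice} in the fiber over $u$. The integrand becomes a
  section that is jointly continuous and compactly supported in $x$
  and in its argument $z\in G_u$. Its integral has the value
  \[
    f(z)\,\kappa(c)(r(z))\int\overline{\xi(zx)}\,M(\eta^{zx})
    \intd\lambda^u(x)=f(z)\,\kappa(c)(r(z))\,M(\check h_{\xi,\eta})
  \]
  at $z$, since
  $\int\overline{\xi(zx)}\eta(yzx)\intd\lambda^u(x)=h_{\xi,\eta}(y^{-1})$
  for $y\in G_{r(z)}$ by \eqref{eq:h}. Finally, if $c_n$ and $c$ are
  as in the closedness condition, then $\kappa(c_n)$ converges to some
  $\omega\in\cX$ and $W(M(f)\delta(c))=f\cdot\omega$ for all $f$. Thus
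  $c\in\frN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:backward} i)]
  Let $\cS_0\subseteq\frN$ be a subspace that contains $\cS$ and is
  stable under slice maps and under right multiplication by a dense
  subspace of $C$. By Lemma \ref{lemma:N}, the closure of
  $\kappa(\cS_0)$ is a $D$-submodule containing $\kappa(\cS)$, so it
  is $\cX$. Thus $\cS_0$ is $\|\cdot\|_2$-dense in $\frN$. This gives
  the second assertion. If $\frN'$ is any spectral ideal containing
  $\cS$, we can take $\cS_0=\frN\cap\frN'$ and obtain
  $\frN\subseteq\frN'$ from Lemma \ref{lemma:estimates} iii).
\end{proof}

\paragraph{The Fell bundle}
For $x\in G$, regard $\cX_{s(x)}$ as a Hilbert $D_{r(x)}$-module by
means of $\alpha_x$, and let $\cF_x=\cK(\cX_{s(x)},\cX_{r(x)})$. This
space is the closed span of the operators
\[
  \sigma_{\omega,\omega'}(x)\colon\ \omega''\mapsto
  \omega(r(x))\,\alpha_x\big(\langle\omega'(s(x))|\omega''\rangle\big)
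  \qquad(\omega,\omega'\in\cX).
\]
The $\cF_x$ are the fibers of a corner of the $C_0(G)$-algebra
$\cK(s^*\cX\oplus r^*\cX)$, where $s^*D$ is identified with $r^*D$ via
$\alpha$. So they form a Banach bundle $\cF$ in which the sections
$\sigma_{\omega,\omega'}$ are continuous. Composition and adjoints of
operators satisfy the algebraic and norm axioms of a Fell bundle. They
are continuous because
$\sigma_{\omega,\omega'}(x)^*=\sigma_{\omega',\omega}(x^{-1})$ and
because $\sigma_{\omega_1,\omega_2}(x)\sigma_{\omega_3,\omega_4}(y)$
is the rank-one operator in $\cF_{xy}$ formed from the continuously
varying vectors
\[
  \omega_1(r(x))\,\alpha_x\big(\langle\omega_2|\omega_3\rangle(s(x))\big)
  \qquad\text{and}\qquad\omega_4(s(y)).
\]
Thus $\cF$ is a Fell bundle, and $\Gamma_0(\cF^0)=\cK(\cX)$.

Let $a$ be a continuous section of $\cF$. We say that $b\in C$
\emph{has symbol} $a$ if for all $f\in C_c(G)$ and
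$\zeta\in\Gamma_c(r^*\cX)$, the element $M(f)\delta(b)\zeta\in\cY$ is
the section
\[
  y\mapsto f(y)\int a(yz^{-1})\zeta(z)\intd\lambda_{s(y)}(z).
\]

\begin{lemma}\label{lemma:symbol}
  \begin{enumerate}
  \item If $c,c'\in\frN$, then $cc'^*$ has symbol
    $\sigma_{\kappa(c),\kappa(c')}$.
  \item If $b$ has symbol $a$, then $S_{\xi,\eta}(b)$ has symbol
    $ah_{\xi,\eta}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  i) Choose a real $g\in C_c(G)$ with $g\zeta=\zeta$. Then
  \[
    M(f)\delta(cc'^*)\zeta=M(f)\delta(c)\,(M(g)\delta(c'))^*\zeta
    =(f\cdot\kappa(c))\,\langle g\cdot\kappa(c')|\zeta\rangle,
  \]
  and the value of this section at $y$ is
  $f(y)\kappa(c)(r(y))\int\alpha_{yz^{-1}}
  (\langle\kappa(c')(r(z))|\zeta(z)\rangle)\intd\lambda_{s(y)}(z)$.

  ii) By \eqref{eq:slice}, the restriction of
  $M(f)\delta(S_{\xi,\eta}(b))\zeta$ to $G_u$ is
  \[
    y\mapsto f(y)\iint\overline{\xi(yx)}\,\eta(zx)\,a(yz^{-1})\zeta(z)
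    \intd\lambda_u(z)\intd\lambda^u(x).
  \]
  Now use Fubini's theorem and \eqref{eq:h}.
\end{proof}

Let $I=[\langle\cX|\cX\rangle]$. This is an ideal of $D$, and
$W(I)=[\cY I]$.

\begin{lemma}\label{lemma:faithful}
  There are injective $*$-homomorphisms $\pi_1\colon C\to\cL(W(I))$
  and $\pi_2\colon C^*_r(\cF)\to\cL(W(I))$ such that
  $\pi_1(b)=\pi_2(a)$ whenever $b$ has symbol $a\in\Gamma_c(\cF)$.
\end{lemma}
\begin{proof}
  Let $\pi_1(b)$ be the restriction of $\delta(b)$. If it vanishes,
  then $\delta(b)\rc cc=0$ for all $c\in\cS$. By \eqref{eq:density},
  $\delta(bc^*)M(f)\delta(c)=0$ for all $f\in C_c(G)$. Hence
  $\delta(bc^*c)=0$ for all $c\in\cS$, so $bc^*=0$ and $b=0$.

  The formula $J(a\otimes\omega)(y)=a(y)\omega(s(y))$ preserves inner
  products and so defines an isometry
  $J\colon\Gamma^2(\cF)\otimes_{\cK(\cX)}\cX\to\cY$. Its range is
  $[\cY I]$ because
  \[
    J(f\sigma_{\omega,\omega'}\otimes\omega'')
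    =(f\cdot\omega)\langle\omega'|\omega''\rangle.
  \]
  Put $\pi_2(a)=J(a\otimes1)J^*$. This representation is injective
  since $\cK(\cX)$ acts faithfully on $\cX$. If $b$ has symbol
  $a\in\Gamma_c(\cF)$, then
  $\delta(b)J(a'\otimes\omega)=J((a*a')\otimes\omega)$ for all
  $a'\in\Gamma_c(\cF)$, which is the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:backward} ii)]
  Let $\cS_0\subseteq\frN$ be the span of the elements
  $S_{\xi,\eta}(cc'^*)$ with $c,c'\in\frN$, and let
  $\Gamma'\subseteq\Gamma_c(\cF)$ be the span of their symbols
  $\sigma_{\kappa(c),\kappa(c')}h_{\xi,\eta}$. The space $\cS_0$ is
  dense in $C$. The space $\Gamma'$ is dense in $\Gamma_c(\cF)$, since
  $\kappa(\frN)$ is dense in $\cX$ and $\cA$ is dense in $C_c(G)$. By
  Lemma \ref{lemma:faithful}, $\pi_1$ and $\pi_2$ have the same image.
  So $\iota=\pi_1^{-1}\circ\pi_2$ is an isomorphism
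  $C^*_r(\cF)\to C$, and it maps $\Gamma'$ onto $\cS_0$. Lemmas
  \ref{lemma:symbol} ii) and \ref{lemma:faithful} give
  $S_{\xi,\eta}(\iota(a))=\iota(ah_{\xi,\eta})$ for $a\in\Gamma'$, and
  by continuity for all $a\in\Gamma_c(\cF)$. Thus $(\cF,\iota)$ is a
  model.

  If $a_n\in\Gamma'$ converges inductively to $a\in\Gamma_c(\cF)$,
  then $\iota(a_n)\to\iota(a)$ in norm, and $(\iota(a_n))_n$ is
  $\|\cdot\|_2$-Cauchy by Proposition \ref{proposition:forward} i).
  Hence $\iota(a)\in\frN$. Finally, $\kappa(\cS_0)$ contains all
  elements $\kappa(c)\delta(c'^*)M(\check h_{\xi,\eta})$ and is
  therefore dense in $[\cX D]=\cX$.
\end{proof}

\section{The classification of models}
\label{section:classification}

Given a model $(\cF,\iota)$, let $\frN(\cF,\iota)$ be the smallest
spectral ideal containing $\iota(\Gamma_c(\cF))$. By Proposition
\ref{proposition:forward} and Theorem \ref{theorem:backward} i), it
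exists, and $\iota(\Gamma_c(\cF))$ is $\|\cdot\|_2$-dense in it.

\begin{theorem}\label{theorem:classification}
  \begin{enumerate}
  \item For every fine coaction $(C,\delta)$ of $C^*_r(G)$, the map
    $(\cF,\iota)\mapsto\frN(\cF,\iota)$ is a bijection from the
    isomorphism classes of models to the spectral ideals.
  \item Let $(\cF,\iota)$ and $(\cF',\iota')$ be models of
    $(C,\delta)$ and $(C',\delta')$, with spectral ideals $\frN$ and
    $\frN'$. The equation $\pi\circ\iota=\iota'\circ T_*$ on
    $\Gamma_c(\cF)$ defines a bijection between the homomorphisms
    $T\colon\cF\to\cF'$ and the equivariant $*$-homomorphisms
    $\pi\colon C\to C'$ with $\pi(\frN)\subseteq\frN'$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We begin with ii). Clearly, $T$ and $\pi$ determine each other.

  Let $T$ be given. To extend $T_*$ to the reduced algebras, we must
  show that $t=0$ whenever $(0,t)$ lies in the closure of the graph of
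  $T_*$ in $C^*_r(\cF)\oplus C^*_r(\cF')$. For $w\in G_u$,
  $e\in\cF'_w$ and $b\in\Gamma_c(\cF)$, define
  $b^e\in\Gamma^2(\cF')_u$ by $b^e(y)=T(b(yw^{-1}))e$. Then
  \[
    \langle b^e|b^e\rangle=e^*T\big(\langle b|b\rangle(r(w))\big)e,
    \qquad(T_*a)b^e=(a*b)^e.
  \]
  Hence $t$ annihilates each $b^e$. For $b'\in\Gamma_c(\cF')$, the
  restriction of $(T_*b)*b'$ to $G_u$ is
  $\int b^{b'(w)}\intd\lambda_u(w)$. So $t\,T_*b=0$ for all $b$, and
  $tt^*=0$. The resulting map $\pi$ is equivariant, and
  $\pi(\frN)\subseteq\frN'$ by Lemma \ref{lemma:estimates} iii).

  Let $\pi$ be given, and put
  \[
    \Gamma_1=\{a\in\Gamma_c(\cF) : \pi(\iota(a))\in\iota'(\Gamma_c(\cF'))\},
    \qquad\tau=\iota'^{-1}\circ\pi\circ\iota|_{\Gamma_1}.
  \]
  Then $\Gamma_1\cA\subseteq\Gamma_1$ and $\tau(ah)=\tau(a)h$ for
  $h\in\cA$. Proposition \ref{proposition:forward} iii) and Lemma
  \ref{lemma:estimates} ii) give
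  \begin{equation}\label{eq:pointwise}
    \|\tau(a)(x)\|\leq\|a(x)\|\qquad(a\in\Gamma_1,\ x\in G).
  \end{equation}
  In particular, $\Gamma_1$ is closed under inductive limits.

  We claim that $(a*b^*)h_{\xi,\eta}\in\Gamma_1$ for all
  $a,b\in\Gamma_c(\cF)$. The elements $c=\pi(\iota(a))$ and
  $c'=\pi(\iota(b))$ lie in $\frN'$, so they are $\|\cdot\|_2$-limits
  of sequences $\iota'(a_n)$ and $\iota'(b_n)$ with
  $a_n,b_n\in\Gamma_c(\cF')$. By Lemma \ref{lemma:estimates} i),
  $N(\iota'(a_n*b_n^*)-cc'^*)\to0$. By Proposition
  \ref{proposition:forward} ii), $a_n*b_n^*$ converges uniformly to a
  continuous section $a'$. Thus
  $S_{\xi,\eta}(cc'^*)=\iota'(a'h_{\xi,\eta})$, which proves the
  claim. The values of the sections $a*b^*$ are total in each fiber,
  because $(a*(e_nb))(x)\to a(x)b(s(x))$ and
  $\cF_x=[\cF_x\cF_{s(x)}]$. It follows that
  $\Gamma_1=\Gamma_c(\cF)$.

  By \eqref{eq:pointwise}, the formula $T(a(x))=\tau(a)(x)$ defines a
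  continuous, fiberwise linear map with $T_*=\tau$. It preserves the
  involution because $\tau$ does. Applying $\tau$ to $(\varphi a)*b$,
  we find for all $\varphi\in C_c(G)$
  \[
    \int\varphi(y)\Big(T\big(a(y)b(y^{-1}x)\big)
    -T(a(y))\,T\big(b(y^{-1}x)\big)\Big)\intd\lambda^{r(x)}(y)=0.
  \]
  The integrand is continuous, so $T$ is multiplicative.

  It remains to prove i). Injectivity follows from ii), applied to
  $\pi=\mathrm{id}$ in both directions. Given a spectral ideal $\frN$,
  apply Theorem \ref{theorem:backward} to $\cS=\frN$. The resulting
  model satisfies $\frN(\cF,\iota)\subseteq\frN$ by minimality, and
  $\frN\subseteq\frN(\cF,\iota)$ by Lemma \ref{lemma:estimates} iii).
\end{proof}

\begin{theorem}\label{theorem:criterion}
  For a fine coaction $(C,\delta)$ of $C^*_r(G)$, the following are
  equivalent.
  \begin{enumerate}
  \item $(C,\delta)$ has a model.
  \item $C$ has a total, relatively continuous subset.
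  \end{enumerate}
  If $C$ is $\sigma$-unital, these conditions are also equivalent to
  the following one.
  \begin{enumerate}\setcounter{enumi}{2}
  \item There is a strictly positive $c\in C$ such that
    $\delta(c)(1\otimes e_n)\delta(c)$ converges in norm.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The equivalence of i) and ii) is Proposition
  \ref{proposition:forward} together with Theorem
  \ref{theorem:backward}. If iii) holds, then $cC$ is dense and
  relatively continuous. Conversely, let $\frN$ be a spectral ideal
  and choose $c_n\in\frN$ converging to a strictly positive element.
  For sufficiently small $\epsilon_n>0$, the series
  $c=\sum_n\epsilon_nc_nc_n^*$ converges absolutely in both
  $\|\cdot\|$ and $\|\cdot\|_2$. Then $c\in\frN$, and no state
  vanishes on $c$.
\end{proof}

\begin{remark}
  If $D$ is a continuous $C_0(X)$-algebra, then so is $\cK(\cX)$, and
  all models are continuous bundles. In general, one has to allow
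  upper semicontinuous bundles, even for \'etale $G$. Indeed, let
  $G=X=[0,1]$ with Lebesgue measure, let
  $\gamma=C_0([0,\frac12))\oplus C([0,1])$, and let
  $C=C([0,\frac12])\oplus C([0,1])$ act by multiplication. Then
  $\delta=\mathrm{id}$ is a fine coaction, and the fiberwise norm of
  $(1,0)\in C$ jumps at $\frac12$. The continuity asserted in
  \cite[Proposition 9.1]{timmermann} thus needs an additional
  hypothesis.
\end{remark}

\section{Existence and uniqueness of models}
\label{section:sharp}

Let $m(u)=\lambda^u(\{u\})$ for $u\in X$. By invariance,
$\lambda_{s(y)}(\{y\})=m(r(y))$ for all $y\in G$. In the presence of a
Haar system, $G$ is \'etale if and only if $X$ is open in $G$
\cite[I.2.8]{renault}. In that case, $m$ is continuous and strictly
positive.

\paragraph{Existence}
The \emph{trivial coaction} is given by $\gamma=C=C_0(X)$ and
$\delta(c)=M(c\circ r)$ on $K\otimes_{\mathfrak b}H=H$. It is fine:
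the elements of $\beta$ intertwine $c$ and $\delta(c)$, and the
remaining axioms are immediate. Its crossed product is $C_0(G)$.

\begin{theorem}\label{theorem:existence}
  The following are equivalent.
  \begin{enumerate}
  \item $G$ is \'etale.
  \item Every fine coaction of $C^*_r(G)$ has a model.
  \item The trivial coaction has a model.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume i) and let $c,c'\in\rho(C_c(X))C$. Choose $\varphi\in C_c(X)$
  with $\rho(\varphi)c'=c'$. The function $e=\varphi/m$, extended by
  zero, lies in $C_c(G)$ and satisfies $e*f=(\varphi\circ r)f$. So
  \eqref{eq:density} holds with $d=\delta(c)^*M(e)\delta(c')$, and ii)
  follows from Theorem \ref{theorem:criterion}. Evidently, ii) implies
  iii).

  Assume iii) and let $u\in X$. There is $c\in C_0(X)$ with
  $c(u)\neq0$ such that $(|c|^2\circ r)e_n$ converges uniformly to
  some $k\in C_0(G)$. This function vanishes outside $X$. Integration
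  over a compact neighbourhood of $u$ in $G_u$ gives
  $k(u)m(u)=|c(u)|^2$. Hence $\{k\neq0\}$ is a neighbourhood of $u$ in
  $G$ that is contained in $X$.
\end{proof}

\paragraph{Uniqueness}
\begin{theorem}\label{theorem:uniqueness}
  The following are equivalent.
  \begin{enumerate}
  \item $\inf_{u\in Y}m(u)>0$ for every compact $Y\subseteq X$.
  \item Whenever two fine coactions have models $(\cF,\iota)$ and
    $(\cF',\iota')$, every equivariant $*$-homomorphism between them
    is induced by a homomorphism $\cF\to\cF'$.
  \item Every fine coaction of $C^*_r(G)$ has at most one model up to
    isomorphism.
  \end{enumerate}
  If they hold, then a fine coaction has a model if and only if the
  set of all slices $S_{\xi,\eta}(c)$, where $c\in C$ and
  $\xi,\eta\in C_c(G)$, is relatively continuous.
\end{theorem}

We prepare the proof with two lemmas. The first one handles the case
where i) holds, and the second one the case where it fails.

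\begin{lemma}\label{lemma:slices}
  Assume condition i) of Theorem \ref{theorem:uniqueness} and let
  $(\cF,\iota)$ be a model of $(C,\delta)$. Then the slices lie in
  $\iota(\Gamma_c(\cF))$ and span a $\|\cdot\|_2$-dense subspace of
  $\frN(\cF,\iota)$.
\end{lemma}
\begin{proof}
  Let $Q\subseteq G$ be compact. Choose $\varphi\in C_c(X)$ with
  $0\leq\varphi\leq1$ and $\varphi=1$ on $r(Q)\cup s(Q)$, and let
  $\epsilon>0$ be the infimum of $m$ on $\supp\varphi$. If
  $|f|_2\leq1$, then $|f(y)|^2m(r(y))\leq1$ for all $y$, so
  $\|f(\varphi\circ r)\|_\infty\leq\epsilon^{-1/2}$. If
  $a\in\Gamma_c(\cF)$ is supported in $Q$, then
  $\delta(\iota(a))=M(\varphi\circ r)\delta(\iota(a))M(\varphi\circ r)$
  by \eqref{eq:rho} and (C1). Therefore
  \[
    \|a\|_\infty=N(\iota(a))\leq\epsilon^{-1}\|\iota(a)\|.
  \]
  Now let $c=\lim_n\iota(a_n)$ and $Q=\supp h_{\xi,\eta}$. Since
  $\iota(a_nh_{\xi,\eta})\to S_{\xi,\eta}(c)$, the sequence
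  $a_nh_{\xi,\eta}$ converges inductively, and
  $S_{\xi,\eta}(c)\in\iota(\Gamma_c(\cF))$. Density follows from
  Proposition \ref{proposition:forward} i), as the slices include all
  elements $\iota(ah_{\xi,\eta})$.
\end{proof}

\begin{lemma}\label{lemma:points}
  Assume that condition i) of Theorem \ref{theorem:uniqueness} fails.
  Then there are $p\in X$, pairs $(y_n,z_n)\in G^{[2]}$ converging to
  $(p,p)$, and pairwise disjoint open sets $U_n\ni y_n$ that shrink to
  $p$, such that $\bigcup_nU_n$ contains neither $p$ nor any $z_k$,
  all $z_k$ differ from $p$, and $\sum_n\sup_u\lambda_u(U_n)<\infty$.
\end{lemma}
\begin{proof}
  Suppose first that $m(p)=0$ for some $p$. Then $p$ is not isolated
  in $G_p$. Choose pairwise distinct points
  $y_n,z_n\in G_p\setminus\{p\}$ converging to $p$. Since $\lambda_p$
  is locally finite, $\lambda_p(\{y_n\})\to0$.

  Otherwise, there are distinct units $y_n\to p$ with $y_n\neq p$ and
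  $m(y_n)\to0$. For each neighbourhood $U$ of $p$ in $G$, we have
  $\liminf_n\lambda_{y_n}(U)>0$. So for large $n$, the set
  $U\cap G_{y_n}$ contains a point that is not a unit. After passing
  to a subsequence, we obtain non-units $z_n\in G_{y_n}$ converging to
  $p$.

  In both cases, we may assume that
  $\sum_n\lambda_{s(y_n)}(\{y_n\})<\infty$. By regularity and
  continuity of the Haar system, all sufficiently small neighbourhoods
  $U$ of $y_n$ satisfy
  $\sup_u\lambda_u(U)\leq\lambda_{s(y_n)}(\{y_n\})+2^{-n}$. Small
  metric balls around the $y_n$ now have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:uniqueness}]
  Assume i). An equivariant $*$-homomorphism maps slices to slices. By
  Lemmas \ref{lemma:slices} and \ref{lemma:estimates} iii), it maps
  $\frN(\cF,\iota)$ into $\frN(\cF',\iota')$, and Theorem
  \ref{theorem:classification} gives ii). Applying ii) to the identity
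  yields iii). The final assertion follows from Lemma
  \ref{lemma:slices} and Theorem \ref{theorem:criterion}.

  Assume that i) fails. We construct two models of one coaction,
  adapting the use of compact operators in \cite{buss-meyer}. Let
  $q\colon G^{[2]}\to G$ be given by $q(y,z)=yz^{-1}$. The spaces
  $\cF_x=C_0(q^{-1}(x))$, with the operations
  $(ee')(y,z')=e(y,z)e'(z,z')$ and $e^*(z,y)=\overline{e(y,z)}$, form
  the Fell bundle of the action of $G$ on $C_0(G)$ by left
  translation. It is admissible because $r$ is open and surjective, so
  there is a fine coaction with a model $(\cF,\iota)$.

  Elements of $\Gamma_c(\cF)$ are continuous functions on $G^{[2]}$,
  and $C_c(G^{[2]})$ is a dense subalgebra. Localizing $\Gamma^2(\cF)$
  at the characters of $\Gamma_0(\cF^0)=C_0(G)$, we see that the
  reduced norm of $k$ is the supremum over $u$ of its norms as an
  integral operator on $L^2(G_u,\lambda_u)$.

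  Take $p,y_n,z_n,U_n$ from Lemma \ref{lemma:points} and
  $\varphi_n\in C_c(U_n)$ with $0\leq\varphi_n\leq\pi$ and
  $\varphi_n(y_n)=\pi$. Put
  \[
    w_n=\exp\Big(i\sum_{j\leq n}\varphi_j\Big),\qquad
    w=\exp\Big(i\sum_j\varphi_j\Big).
  \]
  The function $w$ is continuous on $G\setminus\{p\}$, and
  $w(y_n)=-1$, $w(z_n)=1$. The formula
  $\theta_n(k)(y,z)=w_n(y)k(y,z)\overline{w_n(z)}$ defines
  automorphisms of $C^*_r(\cF)$ that commute with multiplication by
  $h\circ q$ for all $h\in\cA$. For $k\in C_c(G^{[2]})$ and $n'>n$, a
  Hilbert--Schmidt estimate gives
  \[
    \|\theta_{n'}(k)-\theta_n(k)\|^2\leq
    \mathrm{const}(k)\sum_{j>n}\sup_u\lambda_u(U_j).
  \]
  The same holds for the inverses. So $\theta_n$ converges pointwise
  to an automorphism $\theta$, and $(\cF,\iota\circ\theta)$ is a model
  of the same coaction. On each $L^2(G_u,\lambda_u)$, the element
  $\theta(k)$ has the integral kernel $w(y)k(y,z)\overline{w(z)}$.

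  Suppose that the two models are isomorphic, and choose
  $k\in C_c(G^{[2]})$ with $k=1$ near $(p,p)$. Then $\theta(k)$ is a
  continuous function $k'$ on $G^{[2]}$. As each $\lambda_u$ has full
  support, $k'(y,z)=w(y)k(y,z)\overline{w(z)}$ whenever $y,z\neq p$.
  For large $n$, this gives $k'(y_n,z_n)=-1$ and $k'(y_n,y_n)=1$,
  contradicting continuity at $(p,p)$. Hence iii) fails.
\end{proof}

\begin{remark}
  Theorem \ref{theorem:uniqueness} concerns the pair $(\cF,\iota)$. If
  $m(p)=0$ for some unit $p$, as for every non-discrete group, even
  the bundle is not determined. In the bundle $\cF$ above, let $\cF'$
  be the subbundle of functions that vanish whenever $y=p$ or $z=p$.
  Since $p$ has neighbourhoods $U$ with $\sup_u\lambda_u(U)$
  arbitrarily small, the description of the reduced norm gives
  $C^*_r(\cF')=C^*_r(\cF)$. So $\cF'$ is a model of the same coaction.
  The bundle $\cF$ is saturated, but $\cF'$ is not: for
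  $x\in G_p\setminus\{p\}$, all elements of $\cF'_x\cF'^{\,*}_x$
  vanish at $(x,x)$.
\end{remark}

\begin{example}
  Let $G=\{(t,\pm t) : t\in[-1,1]\}$ be the equivalence relation of
  the reflection, and let $\lambda^t$ be the average of the point
  masses at $(t,t)$ and $(t,-t)$. Then $m\geq\frac12$, but the unit
  space is not open. For this groupoid, models are always unique,
  while the trivial coaction has none.
\end{example}

\end{document}
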